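\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FS}{\mathsf{FS}}
\DeclareMathOperator{\Star}{\mathsf{Star}}
\DeclareMathOperator{\Path}{\mathsf{Path}}
\DeclareMathOperator{\Cycle}{\mathsf{Cycle}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title[]{Short Proofs on Connectedness and Cycle Spaces of Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Dong, Lee, and Wei proved a general sufficient condition for the friends-and-strangers graph $\mathsf{FS}(X,Y)$ to be connected. Their argument rests on Wilson's classification of sliding puzzles on graphs. We give a proof, less than a page long, that uses no outside result. We also give a short proof of their other principal theorem, which says that $4$-cycles and $6$-cycles span the cycle space of $\mathsf{FS}(\mathsf{Cycle}_n,Y)$ when $Y$ has domination number at least $3$; we need only that the complement of $Y$ is connected. The same method yields their theorem on Coxeter moves, with no hypothesis on $Y$.
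\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Many puzzles ask whether one configuration can be turned into another by small legal moves, so they are questions about a \emph{flip graph}. The friends-and-strangers graphs of Defant and Kravitz \cite{DK} form a family of flip graphs that includes the graph of the $15$-puzzle and the Cayley graphs of symmetric groups generated by transpositions.

Let $X$ and $Y$ be simple graphs, each with $n$ vertices. Following \cite{DDLW}, we call the vertices of $X$ \dfn{chairs} and the vertices of $Y$ \dfn{people}. Two people are \dfn{friends} if they are adjacent in $Y$ and \dfn{strangers} if they are not. An \dfn{arrangement} is a bijection $V(X)\to V(Y)$, and a \dfn{friendly swap} exchanges two friends who occupy adjacent chairs. The \dfn{friends-and-strangers graph} $\FS(X,Y)$ has the arrangements as its vertices and the friendly swaps as its edges. We write $\Star_n$, $\Path_n$, and $\Cycle_n$ for the star, path, and cycle on $n$ vertices.

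Wilson \cite{Wilson} determined when $\FS(\Star_n,Y)$ is connected. For general $X$, the main result of Defant, Dong, Lee, and Wei is the following theorem. Our first aim is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem~1.1]{DDLW}}]\label{thm:connected}
Suppose $X$ and $Y$ are connected graphs on $n$ vertices and the maximum degree of $X$ is $k\geq 2$. Assume that any $k$ vertices of $Y$ induce a connected subgraph and that $\FS(\Star_k,Y_0)$ is connected for at least one such subgraph $Y_0$. Then $\FS(X,Y)$ is connected.
\end{theorem}

The proof in \cite{DDLW} first shows that any person can be brought to any chair and then fills the chairs one at a time. Each of these two steps is an induction whose base case, $X=\Star_{k+1}$, is settled with Wilson's theorem. The first step also needs separate arguments for cycles, for bipartite graphs, and for Wilson's exceptional $7$-vertex graph, which is checked by hand. Wang and Chen \cite{WC} quote that step in their work on lollipop graphs. Zhao, You, Lin, and Zhang \cite{ZYLZ} obtain stronger results, on the vertex connectivity of $\FS(X,Y)$, again using Wilson's theorem and the same cases.

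We keep the two-step plan of \cite{DDLW}, and Lemma~\ref{lem:free}(ii) below is a condensed form of the inductive step in \cite[Lemma~3.2]{DDLW}. The new point is to base both steps on a star with $k$ vertices instead of $k+1$. For the first step, we claim only that anyone on this star can reach its \emph{center}, which is immediate and turns out to be enough. For the second step, the base case becomes the hypothesis on $Y_0$ itself. This removes Wilson's theorem and all of the special cases. When $X$ is a star, our first step amounts to the familiar way of advancing a tile in a sliding puzzle by routing the blank around it (see, for example, \cite{KMS}).

Our second aim concerns the \dfn{cycle space} of a graph: the $\mathbb F_2$-vector space, under symmetric difference, of edge sets that meet every vertex an even number of times. Naatz \cite{Naatz} showed that $4$-cycles and $6$-cycles span this space for the graph of linear extensions of a poset, and \cite[Theorem~1.8]{DDLW} is an analogue for $\FS(\Cycle_n,Y)$. We prove it in a stronger form. Let $\overline Y$ denote the complement of $Y$.

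\begin{theorem}\label{thm:cyclespace}
Suppose $Y$ has $n\geq 3$ vertices and $\overline Y$ is connected. Then the $4$-cycles and $6$-cycles of $\FS(\Cycle_n,Y)$ span its cycle space. When $Y$ has no triangle, the $4$-cycles suffice.
\end{theorem}

The hypothesis in \cite{DDLW} is that $Y$ has domination number at least $3$. In that case, any two people have a common stranger, so $\overline Y$ is connected and Theorem~\ref{thm:cyclespace} applies. The theorem also covers graphs such as $\overline{\Path_n}$ for $n\geq 4$, whose domination number is $2$.

The original proof passes through a theorem on rewriting walks by Coxeter moves \cite[Theorem~5.1]{DDLW} and then through a study of geodesics and isometric cycles. Ours needs neither. We unroll the cycle of chairs into a line, take the sum of the squares of the people's displacements as a height function, and push each cycle downward until it vanishes. A little more work recovers the rewriting theorem as well (Theorem~\ref{thm:anchored}).

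The tools in this second argument are classical. The unrolled arrangements are affine permutations \cite[Section~8.3]{BB}; the analogy with the affine symmetric group is noted in \cite{DDLW}, and Adams, Defant, and Striker \cite{ADS} use that group to study the closely related toric promotion. The height is a periodic version of Spearman's statistic, and the way we use it follows Newman's diamond lemma \cite{Newman} and the Matsumoto--Tits theorem \cite[Theorem~3.3.1]{BB}. We prove everything that we use.

Section~\ref{sec:prelim} sets up terminology. We prove Theorem~\ref{thm:connected} in Section~\ref{sec:connected} and, independently, Theorem~\ref{thm:cyclespace} in Section~\ref{sec:cycles}. Section~\ref{sec:anchored} treats Coxeter moves.

\section{Preliminaries}\label{sec:prelim}

This section contains only definitions, most of them taken from \cite{DDLW}.

\subsection{Swaps and Labels}
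A friendly swap is \dfn{inside} a set $S\subseteq V(X)$ if both of its chairs lie in $S$. Such a swap preserves the set of people seated in $S$ and moves nobody else. The \dfn{label} of an edge of $\FS(X,Y)$ is the unordered pair $ab$ of people whom it exchanges. A walk is determined by its first vertex and its sequence of labels.

\subsection{Moves on Walks}
A \dfn{commutation move} interchanges two consecutive disjoint labels. A \dfn{Yang--Baxter move} replaces three consecutive labels $ab,ac,bc$ with $bc,ac,ab$. Each turns a walk into another walk with the same endpoints and the same multiset of labels. By a \dfn{move}, we always mean one of these two operations.

\section{Free Chairs and Connectedness}\label{sec:connected}

In this section, $X$, $Y$, $Y_0$, and $k$ are as in Theorem~\ref{thm:connected}. Every set of at least $k$ people induces a connected subgraph of $Y$, since any two of its members lie in a common $k$-element subset.

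Let $S$ be a set of at least $k$ chairs. Call a chair $x\in S$ \dfn{free in $S$} if, starting from any arrangement, any person seated in $S$ can be brought to $x$ by friendly swaps inside $S$. \emph{It is enough to check this for people who are friends with the current occupant of $x$.} Indeed, the people seated in $S$ induce a connected subgraph of $Y$, so we can take a path in this subgraph from the occupant of $x$ to the desired person and bring its members to $x$ one after another.

\begin{lemma}\label{lem:free}
Let $S$ be a set of at least $k$ chairs.
\begin{enumerate}[(i)]
\item A chair of $S$ that is adjacent to all other chairs of $S$ is free in $S$.
\item Suppose a chair $u\notin S$ has a neighbor $v$ that is free in $S$. Then $u$ is free in $S\cup\{u\}$, and so is every chair that is free in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a friend of the occupant who is seated in $S$ reaches the chair in one swap.

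For (ii), a friend of the occupant of $u$ who is seated in $S$ can be brought to $v$ by swaps inside $S$ and then swapped into $u$. Hence $u$ is free in $S\cup\{u\}$. Now let $x$ be free in $S$, and let $y$ be a person seated in $S\cup\{u\}$. Use the freeness of $u$ to put someone other than $y$ in $u$. Then $y$ is seated in $S$ and can be brought to $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Since $X$ is connected, we can list the chairs as $x_1,\ldots,x_n$ so that $x_1$ has neighbors $x_2,\ldots,x_{k+1}$ and each later chair is adjacent to an earlier one. Let $S_i=\{x_1,\ldots,x_i\}$.

We claim that for $k+1\leq i\leq n$, every chair of $S_i$ is free in $S_i$. By Lemma~\ref{lem:free}(i), the chair $x_1$ is free in $S_{k+1}$, and it is also free in $S_{k+1}\setminus\{u\}$ for each of its neighbors $u$. By Lemma~\ref{lem:free}(ii), each such $u$ is free in $S_{k+1}$. This proves the claim for $i=k+1$, and Lemma~\ref{lem:free}(ii) carries it from each $i$ to the next.

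Fix an arrangement $\tau$ with $\tau(S_k)=V(Y_0)$, and start from any arrangement. For $i=n,n-1,\ldots,k+1$ in turn, bring $\tau(x_i)$ to $x_i$ by swaps inside $S_i$. The claim allows this: the chairs outside $S_i$ already agree with $\tau$, so $\tau(x_i)$ is seated in $S_i$. At the end, the people of $Y_0$ occupy $S_k$, which contains a spanning star. Because $\FS(\Star_k,Y_0)$ is connected, swaps along this star lead to $\tau$. Thus, every arrangement is in the component of $\tau$.
\end{proof}

\begin{remark}
The hypothesis on $Y_0$ enters only at the very end. Without it, the proof shows that $\FS(X,Y)$ has at most as many components as $\FS(X_0,Y_0)$, where $X_0$ is the subgraph induced by $S_k$ and $Y_0$ is any $k$-vertex induced subgraph of $Y$. When $X_0$ is complete, this gives the sufficiency half of Wang and Chen's theorem on lollipop graphs \cite{WC}.
\end{remark}

\section{Heights and the Cycle Space}\label{sec:cycles}

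From now on, $X=\Cycle_n$ with $n\geq 3$, and $Y$ is any $n$-vertex graph. Number the chairs around the cycle by $\Z/n\Z$. Fix an arrangement $\sigma_0$, and name each person after the chair that they occupy in $\sigma_0$. The integers in a residue class are the \dfn{copies} of the corresponding person.

Let $s_i\colon\Z\to\Z$ exchange $i+tn$ with $i+1+tn$ for every $t\in\Z$ and fix all other integers. Suppose a walk from $\sigma_0$ to $\sigma$ swaps across the pairs of chairs $\{i_1,i_1+1\},\ldots,\{i_m,i_m+1\}$ in this order. We call the composition $f=s_{i_1}\cdots s_{i_m}$ a \dfn{lift} of $\sigma$. It satisfies $f(i+n)=f(i)+n$, and it reduces to $\sigma$ modulo $n$. We picture $f$ as an infinite row with entry $f(i)$ in position $i$. The row starts out increasing, and each friendly swap exchanges the adjacent copies of two friends. Two entries change their relative order only when they are exchanged with each other. Therefore, every lift $f$ has the following property:
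\begin{equation}\label{eq:friends}
\text{if $i<j$ and $f(i)>f(j)$, then $f(i)$ and $f(j)$ are copies of two friends.}
\end{equation}

Define the \dfn{height} of $f$ to be $h(f)=\sum_{i=1}^n(f(i)-i)^2$. Since $f(i)-i$ has period $n$, we may sum over any $n$ consecutive positions instead. Choosing these to include $i$ and $i+1$, we find that
\begin{equation}\label{eq:height}
h(fs_i)-h(f)=2\bigl(f(i+1)-f(i)\bigr)\neq 0.
\end{equation}
In the same way, we see that a swap does not change the sum of the displacements, so
\begin{equation}\label{eq:sum}
\sum_{i=1}^n(f(i)-i)=0.
\end{equation}

A \dfn{descent} of a lift $f$ is a position $i$ with $f(i)>f(i+1)$. The swap at a descent is friendly by \eqref{eq:friends}, so $fs_i$ is again a lift, and it has smaller height by \eqref{eq:height}. We call $f\to fs_i$ a \dfn{downward step}. Reducing modulo $n$, we regard a sequence of downward steps as a walk in $\FS(\Cycle_n,Y)$.

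\begin{lemma}\label{lem:diamond}
Two different downward steps from a lift $f$ extend to two sequences of downward steps that end at the same lift and differ by a single move. Together, these two walks form a $4$-cycle or a $6$-cycle, and the latter occurs only if $Y$ has a triangle.
\end{lemma}

\begin{proof}
If the two swaps use disjoint pairs of chairs, perform them in both orders. This gives a commutation move and a $4$-cycle. Otherwise, the descents are $i$ and $i+1$ for some $i$, so $f$ has three consecutive entries $p>q>r$. By \eqref{eq:friends}, they are copies of three mutual friends. The sequences
\[pqr\to qpr\to qrp\to rqp\qquad\text{and}\qquad pqr\to prq\to rpq\to rqp\]
give a Yang--Baxter move and a $6$-cycle.
\end{proof}

\begin{lemma}\label{lem:unique}
If $\overline Y$ is connected, then each vertex in the component of $\sigma_0$ has exactly one lift.
\end{lemma}

\begin{proof}
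Let $f_1$ and $f_2$ be lifts of the same vertex. Following the walk for $f_1$ and returning along the walk for $f_2$ shows that $f=f_1f_2^{-1}$ is a lift of $\sigma_0$. Hence $f(i)=i+nw(i)$ for some function $w\colon\Z/n\Z\to\Z$. Suppose two people have different values of $w$. Choose copies $a$ and $b$ of them with $w(a)>w(b)$ and $a<b<a+n$. Then $f(a)-f(b)\geq a-b+n>0$, so the two people are friends by \eqref{eq:friends}. Thus, strangers have equal values of $w$. Since $\overline Y$ is connected, $w$ is constant, and \eqref{eq:sum} forces $w=0$. Hence $f_1=f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclespace}]
As $\sigma_0$ is arbitrary, it suffices to treat an element $Z$ of the cycle space of the component of $\sigma_0$. Give each vertex of this component the height of its unique lift. By \eqref{eq:height}, each edge is a downward step from its higher endpoint.

We visit the vertices in weakly decreasing order of height, modifying $Z$ so that it avoids all visited vertices. When we reach a vertex $\sigma$, the edges of $Z$ at $\sigma$ all lead downward, and there is an even number of them. Split them into pairs, and add to $Z$ the cycle that Lemma~\ref{lem:diamond} provides for each pair. This removes all edges at $\sigma$. It creates none at previously visited vertices, because the other vertices of these cycles are lower than $\sigma$. At the end $Z$ is empty, so the original $Z$ is the sum of the cycles that we added. Each has length $4$ or $6$, and each has length $4$ if $Y$ has no triangle.
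\end{proof}

\section{Coxeter Moves and Anchored Walks}\label{sec:anchored}

The proof above did not need \cite[Theorem~5.1]{DDLW}, but that theorem is of interest in itself, and it also follows from Lemma~\ref{lem:diamond}. We first recall its terminology.

An \dfn{anchored walk} has a label sequence of the form $ab,M,ab$, and the two outer labels are its \dfn{anchors}. It is \dfn{repetition-free} if the labels in $M$ are distinct and differ from $ab$. It is \dfn{trivial} if $M$ is empty, and it is \dfn{complete} if $M$ is $au_1,\ldots,au_\ell,bu_{\ell+1},\ldots,bu_{n-2}$, where $u_1,\ldots,u_{n-2}$ are all the people other than $a$ and $b$. When a move is applied to an anchored walk, any labels that end up outside the anchors are discarded. We say that one anchored walk \dfn{reduces} to another if a sequence of moves turns the first into the second.

The \emph{Coxeter moves} of \cite{DDLW} also allow inserting or deleting two equal consecutive labels, and the theorem there assumes that $Y$ has domination number at least $2$. We need neither the extra moves nor this assumption.

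\begin{theorem}\label{thm:anchored}
Let $W$ be a repetition-free anchored walk in $\FS(\Cycle_n,Y)$ with anchors $ab$. If $W$ uses exactly one of the labels $az$ and $bz$ for every person $z\notin\{a,b\}$, then it reduces to a complete anchored walk. Otherwise, it reduces to a trivial one.
\end{theorem}

A \dfn{sorting} of a lift $f$ is a sequence of downward steps from $f$ to the identity. The next lemma is a case of the Matsumoto--Tits theorem, with the usual proof.

\begin{lemma}\label{lem:sorting}
Every sequence of downward steps from a lift $f$ extends to a sorting of $f$, and any two sortings of $f$ are related by moves.
\end{lemma}

\begin{proof}
Heights are nonnegative integers, so repeated downward steps lead to a lift without descents. This is an increasing bijection of $\Z$, and hence the identity by \eqref{eq:sum}. For the second statement, use induction on $h(f)$. The identity has only the empty sorting. Sortings with the same first step are related by induction. Given two different first steps, extend them as in Lemma~\ref{lem:diamond}, and finish both in the same way. This yields two sortings that have the given first steps and differ by one move.
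\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}]
Let $M$ be the walk between the anchors. Take $\sigma_0$ to be the last vertex of $M$, and number the chairs so that $a=0$ and $b=1$. Traversing $M$ backward produces a lift $f$ of its first vertex. Since no label repeats, each step of this traversal exchanges entries that are still in increasing order. Hence $M$ is a sorting of $f$, and Lemma~\ref{lem:sorting} lets us replace it with any other sorting of $f$.

Let $f(i)=0$, so that $f(i+n)=n$. Since $M$ avoids the label $ab$, the entries $0,1,n$ stay in this order throughout $M$. The people $a$ and $b$ occupy adjacent chairs at the start of $M$, so either $f(i+1)=1$ or $f(i+n-1)=1$. For a person $z\notin\{a,b\}$, count the copies of $z$ between the entries $0$ and $1$. This number starts at $0$ in the first case and at $1$ in the second. Along $M$, it changes by $\pm1$ at each label $az$ or $bz$, is unchanged at other labels, and ends at $0$. So in the first case $M$ uses both or neither of $az$ and $bz$ for every $z$, and in the second case it uses exactly one for every $z$.

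\medskip
\noindent{\bf Case 1.} Suppose $f(i+1)=1$. If $M$ is nonempty, then $f$ has a descent $j\not\equiv i\pmod n$. If $j\not\equiv i\pm1$, then the downward step at $j$ has a label disjoint from $ab$. If $j\equiv i-1$, then $f(i-1)>1$, so this entry can pass $0$ and then $1$ by downward steps with labels $az,bz$ for some $z$. If $j\equiv i+1$, then $f(i+2)<0$, so this entry can pass $1$ and then $0$ by downward steps with labels $bz,az$. Replace $M$ with a sorting that begins with the one or two steps just found. A single move carries the first anchor past them, and they are discarded. The result is a shorter repetition-free anchored walk that still uses both or neither of $az$ and $bz$ for every $z$. By induction on the length, it reduces to a trivial anchored walk.

\medskip
\noindent{\bf Case 2.} Suppose $f(i+n-1)=1$. The entries between $0$ and $1$ consist of one copy of each person other than $a$ and $b$. First put these $n-2$ entries in increasing order by downward steps among themselves. Next move $0$ to the right past the negative ones, and then move $1$ to the left past the others. These steps are also downward, and their labels are $au_1,\ldots,au_\ell,bu_{\ell+1},\ldots,bu_{n-2}$. Extend all of this to a sorting, and replace $M$ with it. The anchored walk becomes
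\[ab,\ P,\ au_1,\ldots,au_\ell,\ bu_{\ell+1},\ldots,bu_{n-2},\ Q,\ ab.\]
Moves only permute the labels of $M$, exactly $n-2$ of which involve $a$ or $b$. Hence every label in $P$ or $Q$ is disjoint from $ab$. Commuting $P$ past the first anchor and $Q$ past the second leaves a complete anchored walk.
\end{proof}

\end{document}
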